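\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{PL}{Pr\'ekopa--Leindler inequality}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{A short proof of the Marcinkiewicz-type discretization theorem for $1\le p\le 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai, Prymak, Shadrin, Temlyakov and Tikhonov proved that, on an $N$-dimensional subspace satisfying the $(2,\infty)$ Nikol'skii inequality, the $L_p$ norm with $1\le p\le2$ can be discretized by $O(N\log^3N)$ equally weighted points. We give a direct proof of this theorem. It uses no nets, chaining, symmetrization, matrix inequalities or preliminary discretization, and the only result it quotes is the Pr\'ekopa--Leindler inequality. For $1<p<2$ the same argument shows that $O(N\log N)$ random points suffice. The entropy bound and the weighted theorem of the same authors are also recovered.
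\end{abstract}

\section{Introduction}

Let $(\Omega,\mu)$ be a probability space, and write $\|\cdot\|_p$ for the norm of the real space $L_p(\Omega,\mu)$. By $X_N$ we mean a subspace of dimension $N\ge2$. Measurable representatives of a basis are fixed, so that $f(x)$ makes sense for all $f\in X_N$ and $x\in\Omega$. We put
\[
\|f\|_\infty:=\sup_{x\in\Omega}|f(x)|,\qquad X_N^p:=\{f\in X_N:\ \|f\|_p\le1\}.
\]
The essential supremum would serve equally well, since the two agree on $X_N\subset L_\infty$ once a null set is deleted. The entropy number $\e_k(A,L_\infty)$ is the infimum of all $t>0$ such that $2^k$ balls of radius $t$ in the uniform norm cover $A$.

\medskip\noindent
{\bf Marcinkiewicz problem.} Given $p$ and $\e\in(0,1)$, find a short list of points $\xi^1,\dots,\xi^m\in\Omega$, with repetitions allowed as usual, for which
\begin{equation}\label{MZ}
(1-\e)\|f\|_p^p\le\frac1m\sum_{j=1}^m|f(\xi^j)|^p\le(1+\e)\|f\|_p^p,\qquad\forall f\in X_N.
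\end{equation}

The history of this problem is described in the survey \cite{DKT26}. The standard hypothesis is the Nikol'skii inequality
\begin{equation}\label{Nik}
\|f\|_\infty\le(K_1N)^{1/2}\|f\|_2,\qquad\forall f\in X_N,
\end{equation}
where $K_1\ge1$. Our subject is the following theorem of Dai, Prymak, Shadrin, Temlyakov and Tikhonov.

\begin{thm}[{\cite[Theorem 2.2]{DPSTT}}]\label{source}
Let $1\le p\le2$ and $\e\in(0,1)$. If \eqref{Nik} holds and $\log K_1\le\alpha\log N$, then \eqref{MZ} holds for some choice of $m\le C_p(\alpha,\e)K_1N\log^3N$ points.
\end{thm}

The original proof bounds the numbers $\e_k(X_N^p,L_\infty)$ and then applies a conditional theorem from \cite{Tem,DPSTT0}. The logarithmic factor has since been reduced. For fixed $K_1$, $\e$ and $p\in(1,2)$, Kosov \cite{Kos} obtained the order $N\log^2N$. Dai, Kosov and Temlyakov \cite{DKT}, building on work of Talagrand \cite{Ta90,Ta95}, obtained $N\log N(\log\log N)^2$, and $N\log N$ for $p=1$. Very recently Dai and Kosov showed that $O(N\log N)$ independent points suffice \cite{DK1}, and that $O(N)$ suitably chosen points suffice \cite{DK2}.

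Our aim is a simpler proof, not a better bound. We prove Theorem~\ref{source} in full from two short lemmas about one explicit measure on $X_N$. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:disc} compares the argument with the earlier ones and records where its ideas come from.

Below, $\log$ is the natural logarithm, $C$ is an absolute constant, and $C_p$ depends only on $p$.

\section{Main results}\label{sec:main}

The first theorem is the main one. Its whole proof is in Section~\ref{sec:proof}.

\begin{thm}\label{main}
Let $1\le p\le2$ and $\e\in(0,1)$, let $X_N$ satisfy \eqref{Nik}, and put $L:=\log(128K_1N/\e)$. If
\[
m\ge C\e^{-2}K_1NL^3,
\]
then independent points $\xi^1,\dots,\xi^m$ with distribution $\mu$ satisfy \eqref{MZ} with probability at least $1-\e/(64K_1N)$. If $1<p<2$, the same is true for $m\ge C_p\e^{-2}K_1NL$.
\end{thm}

When $\log K_1\le\alpha\log N$ we have $L\le C(\alpha,\e)\log N$, so Theorem~\ref{source} follows.

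Entropy numbers play no part in the proof of Theorem~\ref{main}. However, the same two lemmas also give the entropy bound \cite[Theorem 2.1]{DPSTT}.

\begin{thm}\label{entropy}
Let $1\le p\le2$. Suppose that $X_N$ satisfies \eqref{Nik} and, for some $K_2\ge1$,
\begin{equation}\label{Nik2}
\|f\|_\infty\le K_2\|f\|_{\log N},\qquad\forall f\in X_N.
\end{equation}
Then
\[
\e_k(X_N^p,L_\infty)\le C(K_1K_2^2\log N)^{1/p}
\begin{cases}(N/k)^{1/p},&1\le k\le N,\\ 2^{-k/N},&k>N.\end{cases}
\]
\end{thm}

Finally, a change of density turns Theorem~\ref{main} into the weighted result \cite[Theorem 2.3]{DPSTT}.

\begin{thm}\label{weighted}
Let $1\le p\le2$ and $\e\in(0,1)$. For every $X_N\subset L_p(\Omega,\mu)$ there are $m\le C\e^{-2}N\log^3(N/\e)$ points $\xi^j\in\Omega$ and weights $\lambda_j>0$ with
\[
(1-\e)\|f\|_p^p\le\sum_{j=1}^m\lambda_j|f(\xi^j)|^p\le(1+\e)\|f\|_p^p,\qquad\forall f\in X_N.
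\]
\end{thm}

We use \eqref{Nik} through two familiar consequences. From now on
\[
D:=K_1N.
\]
Let $u_1,\dots,u_N$ be an orthonormal basis of $X_N$, and let $k_x:=\sum_iu_i(x)u_i$. Since $\|k_x\|_2^2=k_x(x)\le\sqrt D\,\|k_x\|_2$, we have for $f\in X_N$ and $x\in\Omega$
\begin{equation}\label{kernel}
f(x)=\int_\Omega fk_x\,d\mu,\qquad\int_\Omega k_x^2\,d\mu\le D.
\end{equation}
Also $\|f\|_\infty^2\le D\|f\|_2^2\le D\|f\|_\infty^{2-p}\|f\|_p^p$, so that
\begin{equation}\label{sup}
\|f\|_\infty\le D^{1/p}\|f\|_p,\qquad f\in X_N,\quad1\le p\le2.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We construct a random function $g\in X_N$ with two properties: its distribution can be translated at a controlled cost, and each value $g(x)$ is small with high probability. By the second property, $|f|^p$ is nearly a mixture of the indicators of the sets $\{|f/t+g|>1\}$, $t>0$. By the first, a single condition on the points $\xi^j$ controls these mixtures for all $f$ at once.

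\subsection{A random function in $X_N$}\label{sub:measure}

Let $\Phi(u):=(1+|u|)\log(1+|u|)-|u|$. This function is even, with
\[
\Phi(0)=\Phi'(0)=0,\qquad\Phi''(u)=\frac1{1+|u|}.
\]
In particular, $\Phi(u)\le u^2/2$ and $\Phi(u)\le|u|\log(1+|u|)$. For a parameter $\beta>0$ define
\[
V(f):=\beta\int_\Omega\Phi(f)\,d\mu,\qquad f\in X_N.
\]
Let $\gamma$ be the probability measure on $X_N$ whose density with respect to Lebesgue measure is proportional to $e^{-V}$. The symbol $\E$ denotes expectation over $g$ with distribution $\gamma$. The measure $\gamma$ is symmetric. Since $V(f)\ge\beta\Phi(\|f\|_1)$ grows faster than linearly, $\gamma$ is well defined and $\E e^{s\|g\|_\infty}<\infty$ for all $s$.

\begin{lem}\label{shift}
For all $f,g\in X_N$,
\begin{equation}\label{second}
V(g+f)+V(g-f)-2V(g)\le2V(f).
\end{equation}
Consequently, for every bounded measurable $F:X_N\to\R$ and every $f\in X_N$,
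\begin{equation}\label{variational}
\E F(f+g)\le V(f)+\log\E e^{F(g)}.
\end{equation}
\end{lem}

\begin{proof}
For real $u,v$,
\[
\Phi(v+u)+\Phi(v-u)-2\Phi(v)=\int_0^{|u|}\int_{v-r}^{v+r}\Phi''(w)\,dw\,dr.
\]
As $\Phi''(w)$ decreases with $|w|$, the inner integral is largest for $v=0$. So the left side is at most $2\Phi(u)$, and \eqref{second} follows by integration over $\Omega$.

By symmetry and \eqref{second}, $\E[V(f+g)-V(g)]\le V(f)$. Translation invariance of Lebesgue measure and Jensen's inequality now give
\[
\E e^{F(g)}=\E e^{F(f+g)-V(f+g)+V(g)}\ge e^{\E F(f+g)-V(f)}.\qedhere
\]
\end{proof}

For the second lemma we need the functional form of the Brunn--Minkowski inequality (see \cite{Pre} or the survey \cite{Gar}).

\begin{PL}
Let $F_0,F_1,F_2$ be nonnegative integrable functions on $\R^N$ such that $F_1(g)F_2(h)\le F_0\bigl(\frac{g+h}2\bigr)^2$ for all $g,h$. Then $\int F_1\int F_2\le\bigl(\int F_0\bigr)^2$.
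\end{PL}

\begin{lem}\label{tail}
If \eqref{Nik} holds and $0<s\le\beta/(4D)$, then
\[
M:=\sup_{x\in\Omega}\E e^{s|g(x)|}\le4e^{2s^2D/\beta}.
\]
\end{lem}

\begin{proof}
On the segment between $u$ and $v$ we have $\Phi''\ge(1+|u|+|v|)^{-1}$. Hence, for all real $u,v,\lambda$,
\begin{align*}
\Phi(u)+\Phi(v)-2\Phi\Bigl(\frac{u+v}2\Bigr)&\ge\frac{(u-v)^2}{4(1+|u|+|v|)}\\
&\ge\lambda(u-v)-\lambda^2(1+|u|+|v|).
\end{align*}
Fix $x\in\Omega$. For $g,h\in X_N$ take $u=g(y)$, $v=h(y)$, $\lambda=2sk_x(y)/\beta$, and integrate against $\beta\,d\mu(y)$. By \eqref{kernel},
\[
V(g)+V(h)-2V\Bigl(\frac{g+h}2\Bigr)\ge2sg(x)-R(g)-2sh(x)-R(h),
\]
where
\[
R(g):=\frac{4s^2}\beta\int_\Omega\Bigl(\frac12+|g|\Bigr)k_x^2\,d\mu.
\]
This is the hypothesis of the Pr\'ekopa--Leindler inequality for $F_0=e^{-V}$, $F_1(g)=e^{2sg(x)-R(g)-V(g)}$ and $F_2(h)=F_1(-h)$. Therefore $\E e^{2sg(x)-R(g)}\le1$, and the Cauchy--Schwarz inequality gives
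\[
\bigl(\E e^{sg(x)}\bigr)^2\le\E e^{R(g)}.
\]
By \eqref{kernel}, the measure $(4s/\beta)k_x^2\,d\mu$ has mass at most $1$, so it is dominated by a probability measure $\nu$. Thus $R(g)\le2s^2D/\beta+\int s|g|\,d\nu$, and Jensen's inequality for $\nu$ yields $\E e^{R(g)}\le e^{2s^2D/\beta}M$. By symmetry $\E e^{s|g(x)|}\le2\E e^{sg(x)}$. Taking the supremum over $x$, we get $M^2\le4e^{2s^2D/\beta}M$. As $M$ is finite, the lemma follows.
\end{proof}

\subsection{Discretization}\label{sub:disc}

Put
\[
\delta:=\e/8,\qquad\beta:=32DL,\qquad b:=2D^{1/p},
\]
so that $L=\log(16D/\delta)$ and $b^p\le4D$. By Lemma~\ref{tail} with $s=4L$ and Markov's inequality,
\begin{equation}\label{small}
\gamma\{g:\ |g(x)|>1/2\}\le4e^{L}e^{-2L}=\frac\delta{4D},\qquad x\in\Omega.
\end{equation}
For a function $\varphi$ on $\Omega$ we write
\[
\mu(\varphi):=\int_\Omega\varphi\,d\mu,\qquad\Delta(\varphi):=\frac1m\sum_{j=1}^m\varphi(\xi^j)-\mu(\varphi).
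\]
We have to show that $|\Delta(|f|^p)|\le\e$ for all $f\in X_N$ with $\|f\|_p=1$.

\medskip\noindent
{\bf Step 1. A formula for $|f|^p$.} For $x\in\Omega$ and $h\in X_N$ let
\[
c(x):=\E\bigl[(1-g(x))^{-p};\ |g(x)|\le1/2\bigr],\qquad
\chi_h(x):=\frac{\mathbf 1\{|h(x)|>1\}}{c(x)},
\]
where $\E[Y;A]$ is the integral of $Y$ over the event $A$. Since $(1-v)^{-p}+(1+v)^{-p}\ge2$ for $|v|<1$, symmetry and \eqref{small} give $c(x)\ge1/2$. So $0\le\chi_h\le2$. Given $f\in X_N$ with $\|f\|_p=1$, set
\[
\Psi_f(x):=\int_\delta^b\E\chi_{f/t+g}(x)\,pt^{p-1}\,dt.
\]
We claim that
\begin{equation}\label{formula}
\bigl|\Psi_f(x)-|f(x)|^p\bigr|\le2\delta,\qquad x\in\Omega.
\end{equation}
Let $\sigma=\pm1$ be the sign of $f(x)$. If $|g(x)|\le1/2$ and $t>0$, then $|f(x)/t+g(x)|>1$ exactly when $t<|f(x)|/(1-\sigma g(x))$. This threshold is at most $b$ by \eqref{sup}. Since $\sigma g$ has the same distribution as $g$, it follows that
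\[
\E\Bigl[\int_0^b\chi_{f/t+g}(x)\,pt^{p-1}\,dt;\ |g(x)|\le1/2\Bigr]=|f(x)|^p.
\]
To pass to $\Psi_f(x)$, remove the range $0<t<\delta$ and add the event $|g(x)|>1/2$. The first change subtracts at most $2\delta^p\le2\delta$. By \eqref{small}, the second adds at most $2b^p\delta/(4D)\le2\delta$. This proves \eqref{formula}.

\medskip\noindent
{\bf Step 2. Choice of the points.} Define
\[
F(h):=\delta m\bigl(|\Delta(\chi_h)|-2\delta\mu(\chi_h)\bigr),\qquad h\in X_N.
\]
From $e^z\le1+z+z^2$ for $|z|\le1$ we get $e^{\pm\delta\chi_h}\le1+(\pm\delta+2\delta^2)\chi_h$. Hence, by independence of the points,
\[
\E_\xi\exp\Bigl(\pm\delta\sum_{j=1}^m\chi_h(\xi^j)\Bigr)\le\exp\bigl(m(\pm\delta+2\delta^2)\mu(\chi_h)\bigr).
\]
The two signs together give $\E_\xi e^{F(h)}\le2$ for each fixed $h$. By Fubini's theorem and Markov's inequality, with probability at least $1-2e^{-L}=1-\e/(64D)$ the points satisfy
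\begin{equation}\label{good}
\log\E e^{F(g)}\le L.
\end{equation}
Fix such points. Note that \eqref{good} does not involve $f$.

\medskip\noindent
{\bf Step 3. Integration over $t$.} Let $\|f\|_p=1$. By \eqref{variational} and \eqref{good}, we have $\E F(f/t+g)\le V(f/t)+L$ for every $t>0$. Integrating against $pt^{p-1}dt$ over $[\delta,b]$ and using the triangle inequality, we obtain
\begin{equation}\label{integrated}
\delta m\bigl(|\Delta(\Psi_f)|-2\delta\mu(\Psi_f)\bigr)\le\int_\delta^bV(f/t)\,pt^{p-1}\,dt+4DL.
\end{equation}
For $0\le r\le D/\delta$ we have $\Phi(r)\le r\log(1+r)\le Lr^p$, as one sees by treating $r\le1$ and $r>1$ separately. In view of \eqref{sup}, this gives $V(f/t)\le\beta Lt^{-p}$ for $t\ge\delta$. So the right side of \eqref{integrated} is at most
\[
p\beta L\log(b/\delta)+4DL\le68DL^3.
\]
If $1<p<2$, we can instead extend the integral to $(0,\infty)$. By Fubini's theorem and the substitution $r=|f(x)|/t$, it then equals $\beta p\int_0^\infty\Phi(r)r^{-p-1}dr$, which is finite. In this case the right side of \eqref{integrated} is at most $C_pDL$.

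Thus, under either assumption on $m$ in the theorem, the right side of \eqref{integrated} is at most $\delta^2m$. By \eqref{formula} we have $\mu(\Psi_f)\le1+2\delta$, and so $|\Delta(\Psi_f)|\le2\delta(1+2\delta)+\delta\le4\delta$. Using \eqref{formula} once more,
\[
|\Delta(|f|^p)|\le|\Delta(\Psi_f)|+4\delta\le8\delta=\e.
\]
Theorem~\ref{main} is proved.\qed

\section{Proof of Theorem \ref{entropy}}\label{sec:entropy}

Let $q:=3\log N>2$, and use the measure $\gamma$ of Subsection~\ref{sub:measure} with $\beta:=72K_2^2qD$. Lemma~\ref{tail} with $s=6K_2q$ gives $\E e^{s|g(x)|}\le4e^q$. Since $|u|^q\le(q/(es))^qe^{s|u|}$, condition \eqref{Nik2} yields
\[
\E\|g\|_\infty^q\le K_2^q\,\E\|g\|_q^q\le4\cdot6^{-q}.
\]
So the symmetric set $A:=\{g\in X_N:\|g\|_\infty\le1/2\}$ has $\gamma(A)\ge1-4\cdot3^{-q}\ge1/2$. By symmetry, the inequality of arithmetic and geometric means, and \eqref{second}, for each $h\in X_N$
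\begin{equation}\label{ball}
\gamma(h+A)=\int_A\frac{e^{V(g)-V(g+h)}+e^{V(g)-V(g-h)}}2\,d\gamma(g)\ge\frac12e^{-V(h)}.
\end{equation}

Distances below are taken in the uniform norm. Let $n(t)$ be the least number of closed balls of radius $t$, centered in $X_N^p$, that cover $X_N^p$. By \eqref{sup}, $n(t)=1$ if $t^p\ge D$.

Let $t^p<D$ and $f_0\in X_N^p$. Suppose that $f_1,\dots,f_r\in X_N^p$ lie within $2t$ of $f_0$ and are more than $t$ apart. The functions $h_i:=(f_i-f_0)/t$ satisfy
\[
V(h_i)\le\frac\beta2\|h_i\|_2^2\le\frac\beta2\|h_i\|_\infty^{2-p}\|h_i\|_p^p\le2\beta t^{-p},
\]
and the sets $h_i+A$ are disjoint. By \eqref{ball}, $r\le2\exp(2\beta t^{-p})\le\exp(3\beta t^{-p})$. Taking a maximal family of this kind in each ball of radius $2t$, we find
\[
\log n(t)\le\log n(2t)+3\beta t^{-p}.
\]
Iteration gives $\log n(t)\le6\beta t^{-p}$, and hence $\log_2n(t)\le9\beta t^{-p}$, for all $t>0$. Therefore $\e_k(X_N^p,L_\infty)\le(9\beta/k)^{1/p}$, which is the assertion for $k\le N$.

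Now let $k>N$, $\rho:=(9\beta/N)^{1/p}$ and $\theta:=6\cdot2^{-k/N}$. We have covered $X_N^p$ by at most $2^N$ balls of $X_N$ of radius $\rho$. If $\theta\le1$, comparison of volumes shows that each of them is covered by at most $(3/\theta)^N=2^{k-N}$ balls of radius $\theta\rho$. If $\theta>1$, one such ball is enough. In both cases $\e_k(X_N^p,L_\infty)\le\theta\rho$.\qed

\section{Proof of Theorem \ref{weighted}}\label{sec:weighted}

The reduction is the one used in \cite{DPSTT}, through Lewis's change of density \cite{Lew}. We include the standard proof of the latter.

For a basis $u=(u_1,\dots,u_N)$ of $X_N$, let $|u|:=(\sum_iu_i^2)^{1/2}$, and let $\det u$ be its determinant relative to a fixed basis. Choose $u$ to maximize
\[
\log|\det u|-\frac Np\int_\Omega|u|^p\,d\mu.
\]
A maximizer exists because this expression tends to $-\infty$ when $u$ degenerates or tends to infinity. Let $\Omega_0:=\{|u|>0\}$. Every $f\in X_N$ vanishes outside $\Omega_0$. Replacing $u_i$ by $u_i+tu_j$ and differentiating at $t=0$, with a multiple of $|u|^p$ as dominating function, we get
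\[
N\int_{\Omega_0}u_iu_j|u|^{p-2}\,d\mu=\delta_{ij},\qquad1\le i,j\le N.
\]
Summing over $i=j$ shows that $d\nu:=|u|^pd\mu$ is a probability measure on $\Omega_0$. The functions $\sqrt N\,u_i/|u|$ are orthonormal in $L_2(\nu)$, and their squares add up to $N$. So their span satisfies \eqref{Nik} with $K_1=1$. The map $f\mapsto f/|u|$ takes $X_N$ onto this span, and $\|f/|u|\|_{L_p(\nu)}=\|f\|_p$. Theorem~\ref{main} on $(\Omega_0,\nu)$ now gives the result, with $\lambda_j=m^{-1}|u(\xi^j)|^{-p}$.\qed

\section{Discussion}\label{sec:disc}

We first compare Section~\ref{sec:proof} with the other proofs of Theorem~\ref{source}. The proof in \cite{DPSTT} has four stages:
\begin{enumerate}
\item a preliminary discretization on about $K_1N^2\log N$ points, which makes \eqref{Nik2} available;
\item the dual Sudakov inequality, which bounds the entropy for $p=2$;
\item an inequality between entropies, which passes to $p<2$;
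\item the conditional theorem of \cite{Tem,DPSTT0}, which converts entropy bounds at all scales into \eqref{MZ}.
\end{enumerate}
None of these stages occurs in Section~\ref{sec:proof}. The first can be dropped because $g$ only has to be small at one point at a time, not in the uniform norm. The nets and union bounds are replaced by the single condition \eqref{good}.

The later proofs give stronger results with heavier tools. For $1<p<2$, the papers \cite{Kos,DKT} rely on generic chaining, and \cite{DKT} also on repeated halving of the sample. The proof in \cite{DK2} combines a selector theorem of Marcus--Spielman--Srivastava type, multiscale rounding, the Lov\'asz local lemma and halving. The closest result is that of Dai and Kosov \cite{DK1}, who also avoid entropy. They expand $|f|^p$ as a series of quadratic forms on spaces of homogeneous polynomials and prove a trace estimate for the lifted operators. They then use the Lieb--Tropp inequality, a maximal inequality for supermartingales, symmetrization and the matrix Chernoff bound. In Section~\ref{sec:proof}, the randomness of the sample enters only through the exponential moment of a sum of bounded scalar variables. Short arguments were known at the endpoints, by matrix concentration for $p=2$ and by the contraction principle for $p=1$ (see \cite{Ta90,CP}), but they are specific to these exponents.

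Next we give the origins of the ideas. The treatment of $|f|^p$ through its level sets follows Bourgain, Lindenstrauss and Milman \cite{BLM}. Inequality \eqref{variational} is a case of the Donsker--Varadhan variational inequality, and its use in place of a union bound is the PAC-Bayesian method. Langford and Shawe-Taylor \cite{LST} applied this method to threshold functions smoothed by Gaussian noise, and Oliveira \cite{Oli} applied it to random quadratic forms. Translation of a measure, as in \eqref{ball}, is the usual proof of the dual Sudakov inequality (see \cite{BLM}). Jambulapati, Lee, Liu and Sidford \cite[Lemma 3.1]{JLLS} used it for sparsification, with a log-concave measure adapted to the norm in place of the Gaussian. The derivation of exponential moment bounds from the Pr\'ekopa--Leindler inequality is due to Maurey \cite{Mau}; see also Bobkov and Ledoux \cite{BL}. Second differences of a similar potential, built from $\log\cosh$, are integrated over scales by Dai and Kosov \cite[Lemma 3.1]{DK3} in a different argument. The passage from radius $2t$ to radius $t$ in Section~\ref{sec:entropy} is a standard device, which here does the work of \cite[Lemma 3.3]{DPSTT}. What appears to be new is the pointwise bound of Lemma~\ref{tail}, obtained from \eqref{Nik} alone, and its combination with \eqref{variational} and \eqref{formula}.

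We end with the size of the bounds. For fixed $p\in(1,2)$, $K_1$ and $\e$, Theorem~\ref{main} recovers the order $N\log N$, first obtained in \cite{DK1}. This order is optimal for independent points: if $X_N$ consists of all functions on $N$ atoms of equal mass, every atom has to be sampled. At $p=1$ our argument gives only the order $N\log^3N$ of Theorem~\ref{source}, and it does not reach the linear bound of \cite{DK2} for any $p$.

\begin{thebibliography}{99}

\bibitem{BL} S. G. Bobkov and M. Ledoux, From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities, \emph{Geom. Funct. Anal.} 10 (2000), 1028--1052.

\bibitem{BLM} J. Bourgain, J. Lindenstrauss and V. Milman, Approximation of zonoids by zonotopes, \emph{Acta Math.} 162 (1989), 73--141.

\bibitem{CP} M. B. Cohen and R. Peng, $\ell_p$ row sampling by Lewis weights, arXiv:1412.0588.

\bibitem{DK1} F. Dai and E. Kosov, Empirical approximation of $L_p$ norms for $p\in(0,2)$, arXiv:2611.05930.

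\bibitem{DK3} F. Dai and E. Kosov, Weighted empirical approximation of $L_p$ norms for $p\in(1,2)$, arXiv:2612.02223.

\bibitem{DK2} F. Dai and E. Kosov, Linear-size simultaneous equal-weight sampling discretization in $L_p$ for $0<p\le2$, arXiv:2612.13781.

\bibitem{DKT} F. Dai, E. Kosov and V. Temlyakov, Some improved bounds in sampling discretization of integral norms, arXiv:2208.09762.

\bibitem{DKT26} F. Dai, E. Kosov and V. Temlyakov, A survey of sampling discretization of integral and uniform norms, arXiv:2603.02459.

\bibitem{DPSTT0} F. Dai, A. Prymak, A. Shadrin, V. Temlyakov and S. Tikhonov, Sampling discretization of integral norms, arXiv:2001.09320.

\bibitem{DPSTT} F. Dai, A. Prymak, A. Shadrin, V. Temlyakov and S. Tikhonov, Entropy numbers and Marcinkiewicz-type discretization theorem, arXiv preprint, January 2020.

\bibitem{Gar} R. J. Gardner, The Brunn--Minkowski inequality, \emph{Bull. Amer. Math. Soc.} 39 (2002), 355--405.

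\bibitem{JLLS} A. Jambulapati, J. R. Lee, Y. P. Liu and A. Sidford, Sparsifying sums of norms, arXiv:2305.09049.

\bibitem{Kos} E. Kosov, Marcinkiewicz-type discretization of $L^p$-norms under the Nikolskii-type inequality assumption, arXiv:2005.01674.

\bibitem{LST} J. Langford and J. Shawe-Taylor, PAC-Bayes \& margins, \emph{Advances in Neural Information Processing Systems} 15 (2002).

\bibitem{Lew} D. R. Lewis, Finite dimensional subspaces of $L_p$, \emph{Studia Math.} 63 (1978), 207--212.

\bibitem{Mau} B. Maurey, Some deviation inequalities, \emph{Geom. Funct. Anal.} 1 (1991), 188--197.

\bibitem{Oli} R. I. Oliveira, The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties, arXiv:1312.2903.

\bibitem{Pre} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

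\bibitem{Ta90} M. Talagrand, Embedding subspaces of $L_1$ into $\ell_1^N$, \emph{Proc. Amer. Math. Soc.} 108 (1990), 363--369.

\bibitem{Ta95} M. Talagrand, Embedding subspaces of $L_p$ in $\ell_p^N$, in \emph{Geometric Aspects of Functional Analysis}, Birkh\"auser, Basel, 1995.

\bibitem{Tem} V. N. Temlyakov, The Marcinkiewicz-type discretization theorems, arXiv:1703.03743.

\end{thebibliography}

\end{document}
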